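\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cd}{cd}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\wh}{\widehat}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\title[Base change for supports of any dimension]{Local Cohomology and Base Change for Supports of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

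\begin{abstract}
Let $R$ be a Noetherian algebra over a Noetherian domain $A$, let $I\subset R$ be an ideal, and let $M$ be a finitely generated $R$-module. Smith proved that $H^i_I(M)$ is generically free over $A$ and commutes with base change when $R/I$ is finite over $A$. We allow $R/I$ to be any finitely generated $A$-algebra. In positive characteristic, and in the graded case in every characteristic, we show that her conclusion holds as soon as the local cohomology of the generic fiber is cofinite in all degrees $\le i$, or in all degrees $\ge i$. This condition is automatic in her setting. For general $A$, one open subset of $\Spec A$ serves for all base changes to positive characteristic. We also show that if $R/I$ is finite and $M$ is flat over any Noetherian ring of positive characteristic, then the locus where all the local cohomology modules are flat is open, and they are locally free there.
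\end{abstract}

\maketitle

\section{Introduction}

Answering a question from Koll\'ar's study of local Picard groups \cite{Ko}, Smith proved that local cohomology supported on a subscheme \emph{finite} over a reduced base is generically free and commutes with base change \cite{Sm}. We show that in positive characteristic, finiteness can be replaced by a condition on the generic fibers that places no bound on the dimension of the support.

\begin{Thm}\label{geometric}
Let $f:X\to S$ be a morphism of Noetherian schemes, where $S$ is reduced and of positive characteristic. Let $Z\subset X$ be a closed subscheme that is affine and of finite type over $S$, and let $\mathcal F$ be a coherent sheaf on $X$. Fix $i$, and suppose that on the generic fibers of $f$ the sheaves $\mathcal H^m_Z(\mathcal F)$ are cofinite for all $m\le i$, or for all $m\ge i$. Then $f_*\mathcal H^i_Z(\mathcal F)$ is generically free and commutes with base change.
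\end{Thm}

Let us explain the terms. A ring or scheme has \emph{positive characteristic} if some positive integer is zero on it. The conclusion means that there is a dense open $S^0\subset S$ such that the sheaf is free on each connected component of $S^0$, and its formation commutes with every morphism $S'\to S^0$. Following Hartshorne \cite{Ha}, an $I$-torsion module $H$ over a Noetherian ring $R$ is \emph{cofinite} if every $\Ext^j_R(R/I,H)$ is finitely generated. Equivalently, the Koszul cohomology of $H$ on a set of generators of $I$ is finitely generated \cite[Thm 2.1]{Me}. For sheaves, the condition is imposed on affine open sets.

If $j$ is the inclusion of $U=X\setminus Z$, then $R^rj_*(\mathcal F|_U)=\mathcal H^{r+1}_Z(\mathcal F)$ for $r\geq 1$; these are the sheaves of \cite[Thm 1.1]{Sm}. The cofiniteness hypothesis holds in each of the following situations on the generic fibers:
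\begin{itemize}
\item $Z$ is finite, as in \cite{Sm};
\item the sheaves $\mathcal H^m_Z(\mathcal F)$ with $m\le i$ are all coherent, or all have support of dimension at most one \cite{BN};
\item $i\ge\dim\Supp\mathcal F$ \cite[Prop 5.1]{Me};
\item at most one of the sheaves $\mathcal H^m_Z(\mathcal F)$ is non-zero, since its Koszul cohomology is then a shift of that of $\mathcal F$.
\end{itemize}

\begin{Rmk}
The hypothesis cannot be dropped. Following Katzman \cite{Ka1}, let $A=k[t]$ for a field $k$, and take
$$R=A[x,y,u,v]/\big((xu-yv)(xu-tyv)\big),\qquad I=(u,v).$$
The multigraded pieces of $H^2_I(R)$ include $A/(1+t+\dots+t^{n-1})$ for every $n\ge2$, so this module is not generically flat.

Nor is it enough to assume cofiniteness in the single degree $i$. In any odd characteristic, Bhatt and Ma construct a finitely generated algebra $R$ over a principal ideal domain $A$, and an ideal $I$, such that $H^2_I(R)$ is zero on the generic fiber but is supported over infinitely many primes of $A$ \cite[proof of Thm 2.4]{BM}.
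\end{Rmk}

Here is the algebraic form of the result, which also records what we prove in characteristic zero.

\begin{Thm}\label{algebraic}
Let $A$ be a Noetherian domain with fraction field $K$. Let $R$ be a Noetherian $A$-algebra, $I\subset R$ an ideal such that $R/I$ is a finitely generated $A$-algebra, and $M$ a finitely generated $R$-module. Fix $i$, and suppose that $H^m_I(M)\otimes_AK$ is cofinite for all $m\le i$, or for all $m\ge i$.
\begin{enumerate}
\item Assume one of the following:
\begin{enumerate}
\item $A$ has positive characteristic;
\item $R$ is an $\mathbb N$-graded $A$-algebra, $I=R_+$, and $M$ is graded;
\item $R/I$ is finite over $A$.
\end{enumerate}
Then there is a non-zero $g\in A$ such that $H^i_I(M)_g$ is cofinite and free over $A_g$, and the natural map
$$H^i_I(M)\otimes_AL\to H^i_I(M\otimes_AL)$$
is an isomorphism for every $A_g$-module $L$.
\item With no further assumption, there is a non-zero $g\in A$ with the following property. For every integer $N>0$, the module $H^i_I(M/NM)_g$ is cofinite and projective over $A_g/NA_g$, and
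$$H^i_I(M/NM)\otimes_AL\to H^i_I(M\otimes_AL)$$
is an isomorphism for every $A_g/NA_g$-module $L$.
\end{enumerate}
\end{Thm}

Case (c) is Smith's theorem. We do not decide whether (1) holds in characteristic zero without (b) or (c). Remark \ref{last} identifies the only obstruction.

The method also applies at points of the base that are not generic, and over bases that are not reduced. In particular, it shows that for finite supports in positive characteristic, the whole locus of flatness is open.

\begin{Thm}\label{open}
Let $A$ be any Noetherian ring of positive characteristic. Let $R$ be a Noetherian $A$-algebra, $I$ an ideal such that $R/I$ is a finitely generated $A$-algebra, and $M$ a finitely generated $R$-module that is flat over $A$.
\begin{enumerate}
\item The set of $\p\in\Spec A$ for which every $H^m_I(M)\otimes_AA_\p$ is cofinite and flat over $A_\p$ is open. Over this set, local cohomology commutes with base change.
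\item If $R/I$ is finite over $A$, this is just the set of $\p$ for which every $H^m_I(M)\otimes_AA_\p$ is flat, and the $H^m_I(M)$ are locally free on it.
\end{enumerate}
\end{Thm}

Special cases of Smith's theorem go back to Hochster and Roberts \cite[Thm 3.4]{HR} and Koll\'ar \cite[Thm 78]{Ko}. Chardin, Cid-Ruiz and Simis gave graded refinements \cite{CCS}. Hochster and Yao \cite{HY} proved a version for a prime $I$ in which $R$ need not contain a copy of $R/I$, and their hypotheses are weakened in \cite[Appendix A]{LM}. These generic freeness theorems for the full module $H^i_I(M)$ allow one to localize $R/I$ to an arbitrarily small dense open set, whereas we invert only an element of $A$. For arbitrary $I$, Cid-Ruiz and Smirnov \cite[Thm B]{CS} proved generic freeness when $M=R$ is smooth over $A$ and $A$ contains a field, under a regularity hypothesis on $A$ in positive characteristic. Their theorem is complementary to ours: it needs no cofiniteness, while we place no condition on the singularities of $R$ or $M$.

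Like Smith, we pass to a power series ring and encode local cohomology by finitely generated objects. For finite supports, her relative Matlis duality produces such objects over $A[[y]]$. In higher dimension they exist at first only over $K[x][[y]]$. The main new step, Theorem \ref{eisenstein}, shows that a single element of $A$ accounts for all their denominators. What remains is a vanishing statement, and that is where Frobenius is used.

\section{Reduction to a Power Series Ring}\label{reduction}

For a Noetherian ring $A$ and a prime $\p\subset A$, we use the notation
$$T=A[x_1,\dots,x_d][[y_1,\dots,y_n]],\qquad \wh T=A_\p[x_1,\dots,x_d][[y_1,\dots,y_n]],$$
and $I=(y_1,\dots,y_n)$. A subscript $\p$ or $g$ denotes localization over $A$. We speak of the \emph{generic case} when $A$ is a domain and $\p=0$. All three theorems will follow from the next one.

\begin{Thm}\label{main}
Let $M$ be a finitely generated $T$-module, flat over $A$. Suppose that $H^m_I(M)_\p$ is flat over $A_\p$ for all $m$, and is cofinite for all $m\le i$ or for all $m\ge i$. Then there is $g\in A\setminus\p$ such that the following hold for each ring $A'=A_g/NA_g$ with $N>0$.
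\begin{enumerate}
\item The module $H=H^i_I(M\otimes_AA')$ is cofinite and flat over $A'$, and $H\otimes_{A'}L\to H^i_I(M\otimes_AL)$ is an isomorphism for every $A'$-module $L$.
\item In the generic case, or if $d=0$, the module $H$ is projective over $A'$.
\end{enumerate}
In the generic case we may also take $A'=A_g$, provided that $d=0$, or that $M$ is the completion of a finitely generated graded $A[x,y]$-module, where the $x_j$ have degree zero and the $y_j$ have positive degrees.
\end{Thm}

We often use the fact that $I$-adic completion of a Noetherian ring is flat, and that tensoring with it does not change $I$-torsion modules. It therefore does not change the local cohomology of any module, finitely generated or not. To \emph{shrink} will mean to replace $A$ by $A_g$ for some $g\notin\p$, and to extend scalars from $T$ to $A_g[x][[y]]$. This is a flat base change which leaves $\wh T$ as it was. Its effect on local cohomology is to invert $g$.

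\medskip
We first reduce Theorem \ref{geometric} to Theorem \ref{algebraic}(1a). We may assume that $S=\Spec A$ for a domain $A$. Then $Z$ is affine, so the formal completion of $X$ along $Z$ is the formal spectrum of a Noetherian $I$-adically complete ring $R$, and the completion of $\mathcal F$ is given by a finitely generated $R$-module $M$ \cite[\S10]{EGA}. The space $Z$ has a basis of principal open sets $D(h)$ of the form $Z\cap V$, with $V\subset X$ affine and open. For such $V$, the rings $\mathcal O_X(V)$ and $R_h$ have the same completion, as do the modules $\mathcal F(V)$ and $M_h$. Hence, for every $A$-module $L$,
$$\Gamma\big(V,\mathcal H^m_Z(\mathcal F\otimes_AL)\big)=H^m_I(M\otimes_AL)_h,$$
compatibly with restriction. Thus $f_*\mathcal H^m_Z(\mathcal F\otimes_AL)$ is the sheaf associated to $H^m_I(M\otimes_AL)$. Since cofiniteness is a local condition, and base change can be checked on affine schemes $\Spec L$, the reduction is complete.

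Now let $R,I,M$ be as in Theorem \ref{algebraic} or \ref{open}. We may complete $R$ and $M$. Map $T$ to $R$ by sending the $y_j$ to generators of $I$, and the $x_j$ to elements such that $R/I$ is finite over $A[x]$. We take $d=0$ if $R/I$ is finite over $A$, and we choose homogeneous elements in the graded case. By completeness $R$ is finite over $T$; compare \cite[\S2]{Sm}. Local cohomology and Koszul cohomology are the same over either ring, so we may assume $R=T$.

In the generic case we can also make $M$ flat. By generic freeness of the associated graded module, we may shrink so that every $M/I^tM$ is flat over $A$ \cite[\S4]{Sm}. For an ideal $\mathfrak b\subset A$, the kernel of $\mathfrak b\otimes_AM\to M$ then lies in $\bigcap_tI^t(\mathfrak b\otimes_AM)$, which is zero.

Finally, over a Noetherian ring with connected spectrum, a projective module is either finitely generated or free \cite[Cor 4.5]{Ba}. So every projective $A$-module is locally free. Theorem \ref{algebraic} and Theorem \ref{open}(1) now follow from Theorem \ref{main}; in positive characteristic one chooses $N$ with $NA=0$. Theorem \ref{open}(2) follows as well, once Proposition \ref{flatcofinite} below is applied over $A_\p$.

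\section{Cofinite Complexes}

\subsection{Derived completion}
Let $\check C$ be the extended \v Cech complex on $y_1,\dots,y_n$. For a complex $C$ of $T$-modules, put
$$\Gamma C=\check C\otimes_TC,\qquad H^m_I(C)=H^m(\Gamma C),\qquad \Lambda C=\RHom_T(\check C,C).$$
The complex $C$ is \emph{derived complete} if $\RHom_T(T_{y_j},C)=0$ for all $j$. We use the following facts \cite[Tags 091N, 0A6X]{St}.
\begin{itemize}
\item A complex is derived complete if and only if its cohomology modules are. Derived complete modules include the finitely generated $T$-modules and are closed under cokernels.
\item A derived complete module $H$ with $H=IH$ is zero.
\item The functors $\Gamma$ and $\Lambda$ are inverse equivalences between derived complete complexes and complexes with $I$-torsion cohomology.
\end{itemize}

Let $\Kos(C)$ be the tensor product of $C$ with the Koszul complex on $y_1,\dots,y_n$, placed in degrees $0,\dots,n$. Then
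$$\Kos(\Gamma C)\simeq\Kos(C)\simeq (C\Lotimes_TT/I)[-n].$$
We say that a complex \emph{lies in} a range of degrees if its cohomology vanishes outside that range.

\begin{Lem}\label{koszul}
Let $C$ be a complex of $T$-modules.
\begin{enumerate}
\item If $\Kos(C)$ lies in degrees $\ge a$, then so does $\Gamma C$.
\item If $C$ is derived complete and $\Kos(C)$ lies in degrees $\le n$, then $C$ lies in degrees $\le0$.
\item If $C$ is derived complete, and $\Kos(C)$ has finitely generated total cohomology and finite flat dimension over $A$, then $C$ is perfect.
\end{enumerate}
\end{Lem}

Here \emph{perfect} means quasi-isomorphic to a bounded complex of finitely generated projective modules. Unless stated otherwise, we represent perfect complexes in this way. By (3), every finitely generated $T$-module that is flat over $A$ is perfect.

\begin{proof}
For one variable $y$ and any complex $Y$, there are exact sequences
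$$0\to H^{m-1}(Y)/yH^{m-1}(Y)\to H^m(\Kos(y;Y))\to\Ann_{H^m(Y)}y\to0.$$
We remove the variables one at a time. A torsion module on which $y$ is injective is zero, which gives (1). A derived complete module on which $y$ is surjective is zero, which gives (2).

If $H$ is derived complete and $H/yH$ is finitely generated, choose $T^r\to H$ surjective modulo $y$. Its cokernel is derived complete and $y$-divisible, so it vanishes. Thus in (3), the complex $C$ has finitely generated total cohomology. Each maximal ideal $\mathfrak n$ of $T$ contains $I$. If $\kappa$ is the residue field of $\mathfrak n\cap A$, then
$$C\Lotimes_TT/\mathfrak n\simeq\big((C\Lotimes_TT/I)\Lotimes_A\kappa\big)\Lotimes_{\kappa[x]}T/\mathfrak n.$$
Since $\kappa[x]$ has global dimension $d$, this lies in a bounded range independent of $\mathfrak n$. Hence $C$ is perfect.
\end{proof}

Call a complex $Y$ \emph{cofinite} if its cohomology is $I$-torsion and $\Kos(Y)$ has finitely generated total cohomology. This notion, and its relation to finitely generated complexes, come from \cite{Ha} and \cite{PSY}. If two terms of an exact triangle are cofinite, so is the third. If $C$ is perfect, then $\Gamma C$ is cofinite. Conversely, by Lemma \ref{koszul}(3), if $Y$ is cofinite and bounded with $A$-flat cohomology, then $\Lambda Y$ is perfect.

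\subsection{Flatness implies cofiniteness for finite supports}
The next result holds in any characteristic, and is needed only for Theorem \ref{open}(2). Its first step is close to the flatness criterion of Koll\'ar and Kov\'acs \cite{KK}.

\begin{Prop}\label{flatcofinite}
Let $(A,\mathfrak m)$ be a Noetherian local ring, $T=A[[y_1,\dots,y_n]]$, and $M$ a finitely generated $T$-module. If $M$ and all the $H^m_I(M)$ are flat over $A$, then all the $H^m_I(M)$ are cofinite.
\end{Prop}

\begin{proof}
Let $F$ be a finite free resolution of $M$, and put $G=\Hom_T(F,T)$. The module $E=H^n_I(T)$ is free over $A$, and $\Gamma F\simeq(F\otimes_TE)[-n]$. If $L$ is an $A$-module of finite length, then $\Hom_A(E,L)\cong T\otimes_AL$, so $\Hom_A(F\otimes_TE,L)\cong G\otimes_AL$. Also $\Ext^{>0}_A(-,L)$ vanishes on flat modules, as one sees by reducing to $L=A/\mathfrak m$. Therefore
$$H^j(G\otimes_AL)\cong\Hom_A(H^{n-j}_I(M),L),$$
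and this is left exact in $L$.

Let $Q^j=\coker(G^{j-1}\to G^j)$. For $L'\subset L$ of finite length, an element in the kernel of $Q^j\otimes L'\to Q^j\otimes L$ maps to zero in $G^{j+1}\otimes L'$. It thus lies in $H^j(G\otimes L')$, and is zero by left exactness. So $Q^j/\mathfrak m^tQ^j$ is flat over $A/\mathfrak m^t$ for all $t$, and $Q^j$ is flat over $A$ by the local criterion \cite[Thm 22.3]{Mat}. It follows that
$$\tau_{\ge j}G=(Q^j\to G^{j+1}\to\cdots)$$
is perfect, and that its formation commutes with derived base change over $A$.

Fix $r$, let $C=\RHom_T(\tau_{\ge n-r}G,T)$, and form the triangle $C\to F\to C''$. Let $\kappa$ be the residue field of any prime of $A$. The ring $\kappa[[y]]$ is flat over $T\otimes_A\kappa$. So the map $\Gamma C\Lotimes_A\kappa\to\Gamma F\Lotimes_A\kappa$ is, after a shift by $n$, the Matlis dual over $\kappa[[y]]$ of
$$G\otimes_T\kappa[[y]]\to\tau_{\ge n-r}\big(G\otimes_T\kappa[[y]]\big).$$
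It therefore identifies its source with $\tau_{\le r}(\Gamma F\Lotimes_A\kappa)$.

In particular $\Kos(C'')\Lotimes_AA/\mathfrak m$ lies in degrees $>r$. By Nakayama's lemma so does the perfect $A$-complex $\Kos(C'')$, and by Lemma \ref{koszul}(1) so does $\Gamma C''$. Hence $\tau_{\le r}\Gamma F\to\Gamma F$ lifts to a map $\alpha:\tau_{\le r}\Gamma F\to\Gamma C$. Because $\Gamma F$ has flat cohomology, its truncations commute with $\Lotimes_A\kappa$. Thus $\alpha\Lotimes_A\kappa$ is an isomorphism for every $\kappa$. A complex over a Noetherian ring vanishes if all its derived fibers do \cite[Lemma 2.12]{Ne}, so $\alpha$ is an isomorphism. Every $\tau_{\le r}\Gamma F$ is therefore cofinite, and so is every $H^r_I(M)$.
\end{proof}

\section{Bounding Denominators}

Eisenstein's classical theorem says that an algebraic power series in $\mathbb Q[[y]]$ lies in $\mathbb Z[1/g][[y]]$ for some $g$. We prove an analogue for subcomplexes, in which algebraicity is replaced by rigidity. As in the classical case, the proof is by successive approximation. For a module or complex $V$ over $T$, write $\wh V=V\otimes_T\wh T$.

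\begin{Thm}\label{eisenstein}
Let $F$ be a perfect complex over $T$, and let $C'\to\wh F\to C''$ be an exact triangle of perfect complexes over $\wh T$ with $\Hom_{D(\wh T)}(C',C'')=0$. Then, after shrinking, there is an exact triangle $F'\to F\to F''$ of perfect complexes over $T$ with $\wh{F'}\simeq C'$ and $\wh{F''}\simeq C''$.
\end{Thm}

\begin{proof}
\emph{Step 1: writing $C'$ as a graph.}
Represent $C'\to\wh F$ by a chain map. A split injection of the degree $j$ term of $C'$ into $\wh T^r$ extends to a chain map from $C'$ to the contractible complex $\wh T^r\xrightarrow{1}\wh T^r$ in degrees $j-1,j$. Add the corresponding contractible $T$-complexes to $F$. Then $C'$ is a subcomplex of $\wh F$, split in each degree, with quotient $C''$.

Choose in each degree a projector of $(F/IF)_\p$ onto $C'/IC'$. After shrinking, it is a projector of $F/IF$, and it lifts to one of $F$ by completeness. This gives a decomposition of graded modules $F=G\oplus G'$ such that the projection $C'\to\wh G$ is an isomorphism modulo $I$, hence an isomorphism. Let $V=\Hom_T(G,G')$, a graded module. Then $C'$ is the graph of an element of $\wh V^0$.

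Write the differential of $F$ as $d_F(v,w)=(av+bw,\,cv+ew)$. For $\phi$ of degree zero and $\xi$ of degree $j$, put
$$\Phi(\phi)=c+e\phi-\phi a-\phi b\phi,\qquad
\partial_\phi\xi=(e-\phi b)\xi-(-1)^j\xi(a+b\phi).$$
For $\epsilon$ of degree zero we have
\begin{equation}\label{taylor}
\Phi(\phi+\epsilon)=\Phi(\phi)+\partial_\phi\epsilon-\epsilon b\epsilon.
\end{equation}
The graph of $\phi$ is a subcomplex exactly when $\Phi(\phi)=0$. In that case the maps $\iota(v)=(v,\phi v)$ and $\pi(v,w)=w-\phi v$ identify the subcomplex with $(\wh G,a+b\phi)$ and the quotient with $(\wh{G'},e-\phi b)$. Thus $(\wh V,\partial_\phi)$ is the Hom complex from the subcomplex to the quotient.

\smallskip
\emph{Step 2: choosing the denominator.}
Call $\phi\in\wh V^0$ \emph{admissible} if its graph is the image of $C'$ under an automorphism of the complex $\wh F$. For admissible $\phi$, the complexes $(\wh V,\partial_\phi)$ are all isomorphic to $\Hom^\bullet(C',C'')$. They are therefore exact in degree zero, and the Artin--Rees lemma gives one integer $k\ge0$ such that
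\begin{equation}\label{AR}
\im\partial_\phi\cap I^m\wh V\subset\partial_\phi(I^{m-k}\wh V)
\end{equation}
for all $m\ge k$ and all admissible $\phi$.

Let $\phi_{k+1}$ be the map whose graph is $C'$. After shrinking, it is congruent modulo $I^{k+1}$ to some $\psi_{k+1}\in V^0$. Put $\delta=\partial_{\psi_{k+1}}:V^0\to V^1$ and
$$Q=\bigoplus_{m\ge0}\frac{I^mV^1}{\delta(I^mV^0)+I^{m+k+1}V^1}.$$
This is a finitely generated module over the Noetherian ring $\bigoplus_mI^m$. So the kernel of $Q\to Q_\p$ is killed by a single $g\notin\p$. Since $I^{k+1}$ kills $Q$, shrinking replaces $Q$ by $Q_g$, and $\wh Q=Q_\p$. We shrink one last time, so that $Q\to\wh Q$ and $A\to A_\p$ are injective. Each $V/I^mV$ is flat over $A$, so the maps $V/I^mV\to\wh V/I^m\wh V$ are injective too.

\smallskip
\emph{Step 3: the approximation.}
For $m\ge k+1$, we construct admissible $\phi_m$ and elements $\psi_m\in V^0$ with
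$$\phi_m\equiv\psi_m\pmod{I^m},\qquad\psi_{m+1}\equiv\psi_m\pmod{I^m}.$$
Suppose that $\phi_m$ and $\psi_m$ are given, and let $\epsilon=\phi_m-\psi_m\in I^m\wh V^0$. The maps $\partial_{\phi_m}$, $\partial_{\psi_m}$ and $\delta$ agree modulo $I^{k+1}$. Since $\Phi(\phi_m)=0$, formula \eqref{taylor} gives
$$\Phi(\psi_m)\equiv-\delta\epsilon\pmod{I^{m+k+1}\wh V^1}.$$
Thus $\Phi(\psi_m)$ lies in $I^mV^1$, and its class in the $m$-th summand of $Q$ vanishes in $\wh Q$. By Step 2 that class is zero. So there is $\epsilon'\in I^mV^0$ with $\Phi(\psi_m)\equiv-\delta\epsilon'$ modulo $I^{m+k+1}$. Put $\psi_{m+1}=\psi_m+\epsilon'$.

Now $\partial_{\phi_m}(\epsilon-\epsilon')\in I^{m+k+1}\wh V^1$. By \eqref{AR}, there is a cycle $z\in I^m\wh V^0$ congruent to $\epsilon-\epsilon'$ modulo $I^{m+1}$. By exactness in degree zero and \eqref{AR} again, $z=\partial_{\phi_m}h$ for some $h\in I^{m-k}\wh V^{-1}$. Define $\tilde h(v,w)=(0,hv)$ and
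$$\gamma_m=1-(d_F\tilde h+\tilde hd_F).$$
This is a chain map congruent to $1$ modulo $I^{m-k}$, so it is an automorphism of $\wh F$.

Let $\iota$ and $\pi$ be the maps attached to $\phi_m$ in Step 1. Then $\pi\iota=0$ and $\pi\tilde h\iota=h$, so $\pi\gamma_m\iota=-z$. The $\wh G$-component $u$ of $\gamma_m\iota$ is congruent to $1$ modulo $I$. Hence $\gamma_m$ carries the graph of $\phi_m$ onto the graph of $\phi_{m+1}=\phi_m-zu^{-1}$. This map is admissible, and
$$\phi_{m+1}\equiv\phi_m-z\equiv\psi_m+\epsilon'=\psi_{m+1}\pmod{I^{m+1}}.$$

The $\psi_m$ converge to some $\psi\in V^0$, which is also the limit of the $\phi_m$. So $\Phi(\psi)=0$, and the graph of $\psi$ is a subcomplex $F'\subset F$, split in each degree. The products $\gamma_m\cdots\gamma_{k+1}$ converge to an automorphism of $\wh F$ that carries $C'$ onto $\wh{F'}$. Take $F''=F/F'$.
\end{proof}

\section{Generic Vanishing}

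We now show that the vanishing of local cohomology in a half-line of degrees spreads out from $\p$ and survives base change.

\subsection{Low degrees}
This case needs no assumption on the characteristic.

\begin{Prop}\label{low}
Let $C$ be a perfect complex over $T$. Suppose that $H^m_I(C)_\p$ is flat over $A_\p$ for all $m$, and zero for $m<a$. After shrinking, $\Kos(C)$ is quasi-isomorphic to a bounded complex of flat $A$-modules with no terms in degrees $<a$. These modules can be taken projective in the generic case, or if $d=0$. Consequently, $H^m_I(C\otimes_AL)=0$ for all $m<a$ and all $A$-modules $L$.
\end{Prop}

\begin{proof}
We have $\Kos(C)\simeq D=(C/IC)[-n]$, a bounded complex of finitely generated projective $A[x]$-modules. For an $A_\p$-module $L$, the hypothesis shows that $\Gamma C\otimes_AL$ lies in degrees $\ge a$, and hence so does $D\otimes_AL$. Therefore $H^m(D)_\p=0$ for $m<a$, and $Q=\coker(D^{a-1}\to D^a)$ has $Q_\p$ flat over $A_\p$.

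After shrinking, $H^m(D)=0$ for $m<a$, and $Q$ is flat over $A$ by openness of the flat locus \cite[Thm 24.3]{Mat}. If $d=0$ then $Q$ is projective, and in the generic case we can make $Q$ free by generic freeness. The required complex is $Q\to D^{a+1}\to\cdots$. The last claim follows from Lemma \ref{koszul}(1).
\end{proof}

\subsection{High degrees}
For a complex $C$ over a Noetherian $T$-algebra $P$, put
$$\cd C=\sup\{m\mid H^m_I(C)\ne0\}.$$
For any $P$-module $L$ we have $\Gamma(C\Lotimes_PL)\simeq\Gamma C\Lotimes_PL$, so $\cd(C\Lotimes_PL)\le\cd C$. In particular $\cd L\le\cd P$. The following lemma reduces questions about complexes to questions about rings. It is known (see \cite{DY}), and we include a proof.

\begin{Lem}\label{supports}
If $C$ is a perfect complex over $P$, then
$$\cd\big(P/\Ann H^m(C)\big)\le\cd C-m\quad\text{for all }m.$$
\end{Lem}

\begin{proof}
Let $\mu$ be the maximum of $\cd(P/\q)+m$ over all pairs with $\q\in\Supp H^m(C)$. By prime filtrations it suffices to show $\mu\le\cd C$, and we may assume $\mu>-\infty$. Choose a pair attaining $\mu$ with $\q$ maximal. Then $m$ is the top degree in which $C_\q$ has cohomology.

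Put $\bar P=P/\q$ and $\bar C=C\otimes_P\bar P$. Over the domain $\bar P$, the module $H^m(\bar C)$ has positive rank, and $H^l(\bar C)$ has rank zero for $l>m$. Clearing denominators, we get a triangle
$$C_1\to\bar C\to\bar P[-m]$$
in which the second map is non-zero on $H^m$.

We claim that $\cd H^l(C_1)\le\mu-l$ for all $l$. For $l\le m$, this holds because $\cd\bar P=\mu-m$. The module $H^{m+1}(C_1)$ has rank zero, so its support consists of primes strictly containing $\q$; here the claim follows from maximality of $\q$. For $l>m+1$, the support of $H^l(C_1)=H^l(\bar C)$ is contained in $\bigcup_{l'\ge l}\Supp H^{l'}(C)$, and the claim follows from the definition of $\mu$.

Thus $\cd C_1\le\mu$, and $H^\mu_I(\bar C)$ surjects onto $H^{\mu-m}_I(\bar P)\neq0$. So $\mu\le\cd\bar C\le\cd C$.
\end{proof}

Frobenius is used in \cite{Ka2} to show that, in prime characteristic, $H^n_I(P)$ has closed support when $I$ has $n$ generators. The next lemma extends that idea to other degrees, and to all characteristics $p$ at once.

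\begin{Lem}\label{frobenius}
Suppose that $\cd P_\p\le c$. Then there is $g\in A\setminus\p$ such that $\cd L\le c$ for every $P_g$-module $L$ killed by a positive integer.
\end{Lem}

\begin{proof}
Let $K_t$ be the cohomological Koszul complex over $P$ on $y_1^t,\dots,y_n^t$, so that $\Gamma P=\varinjlim K_t$. By hypothesis, the direct limit of the complexes $\tau_{>c}(K_t)_g$, over $t$ and $g\notin\p$, is acyclic. Since $K_1$ is a bounded complex of finite free modules, there are $t$ and $g$ such that the composite $K_1\to K_t\to\tau_{>c}K_t$ becomes zero in $D(P_g)$. So, over $P_g$, the transition map $K_1\to K_t$ factors through $\tau_{\le c}K_t$.

Let $p$ be any prime number and $q$ a power of $p$. Apply derived base change along the ring map
$$P_g\to P_g/pP_g,\qquad r\mapsto r^q.$$
It turns $K_1\to K_t$ into the transition map $K_q\to K_{qt}$ over $P_g/pP_g$, and it preserves complexes lying in degrees $\le c$. This transition map is therefore zero on cohomology in degrees $>c$. Letting $q$ grow, we obtain $\cd(P_g/pP_g)\le c$. Finally, $L$ has a finite filtration in which each factor is a $P_g/pP_g$-module for some $p$.
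\end{proof}

Say that \emph{vanishing spreads out} on $P$ if $\cd P_g=\cd P_\p$ for some $g\notin\p$.

\begin{Prop}\label{high}
Let $C$ be a perfect complex over $T$ with $\cd C_\p\le b$. After shrinking, $\cd(C\otimes_AL)\le b$ for every $A$-module $L$ killed by a positive integer. If vanishing spreads out on each of the rings $P_m=T/\Ann H^m(C)$, the same is true for all $A$-modules $L$.
\end{Prop}

\begin{proof}
Lemma \ref{supports}, applied over $T_\p$, gives $\cd (P_m)_\p\le b-m$. Only finitely many $P_m$ are non-zero. So Lemma \ref{frobenius}, or the extra hypothesis, provides one $g\notin\p$ with the following property: for the $A_g$-modules $L$ in question, every subquotient of the $P_m$-module $\Tor^A_j(H^m(C),L)$ has $\cd\le b-m$.

The module $H^l(C\otimes_AL)$ has a finite filtration whose factors are subquotients of $\Tor^A_{m-l}(H^m(C),L)$ with $m\ge l$. Hence $\cd H^l(C\otimes_AL)\le b-l$ for all $l$, and the result follows.
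\end{proof}

In two cases, a system of parameters can take the place of Frobenius.

\begin{Lem}\label{parameters}
In the generic case, vanishing spreads out on $P=T/\mathfrak a$ if $d=0$, or if $\mathfrak a\wh T$ is generated by polynomials homogeneous for a grading with $\deg x_j=0$ and $\deg y_j>0$.
\end{Lem}

\begin{proof}
Let $c=\cd P_\p$. If $c=-\infty$, then $(P/IP)_\p=0$, so $(P/IP)_g=0$ for some $g\neq0$ and we are done. Assume $c\ge0$.

Suppose $d=0$. Then $I$ is prime and $c$ is the dimension of the local ring $P_I$. Some $c$ elements generate $I$ up to radical in $P_I$, hence in $P_h$ for some $h\in T\setminus I$. On $I$-torsion modules, inverting $h$ is the same as inverting its constant term $g$. So $\cd P_g\le c$.

Now consider the homogeneous case. By Nakayama's lemma, two ideals of $T$ with the same extension to $\wh T$ become equal after shrinking. We may therefore assume $\mathfrak a=\mathfrak bT$ with $\mathfrak b\subset A[x,y]$ homogeneous, and replace $P$ by the graded ring $A[x,y]/\mathfrak b$.

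Let $\q\subset A[x]$ be a prime with $\q\cap A=0$. The fiber of $P$ at $\q$ has $\cd\le c$, so it has dimension at most $c$. Choose homogeneous $z_1,\dots,z_c\in IP$ such that the fiber of $P/(z)$ has finite length. Choose a positive common multiple of the degrees of the $y_j$ so large that this fiber vanishes in that degree. By Nakayama's lemma, the corresponding graded piece of $P/(z)$ vanishes near $\q$. Over that neighborhood the $z_j$ generate $I$ up to radical.

Thus the $H^m_I(P)$ with $m>c$ vanish over an open subset of $\Spec A[x]$ containing the generic fiber. Such an open set contains $\Spec A_g[x]$ for some $g\ne0$.
\end{proof}

\section{Truncation and the Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{koszul}(3), $M$ has a finite resolution $F$ by finitely generated projective $T$-modules. As $M$ is flat over $A$, we have $H^m_I(M\otimes_AL)=H^m_I(F\otimes_AL)$ for every $A$-module $L$.

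The complex $Y=\Gamma\wh F$ is cofinite over $\wh T$, and its cohomology modules are the $H^m_I(M)_\p$. Under either form of the hypothesis, all terms of the triangles
$$\tau_{\le i}Y\to Y\to\tau_{>i}Y,\qquad\tau_{<i}Y\to\tau_{\le i}Y\to H^i(Y)[-i]$$
are cofinite. They also have flat cohomology over $A_\p$. So $\Lambda$ turns these into triangles of perfect complexes over $\wh T$, with $\Lambda Y\simeq\wh F$. In each triangle there is no non-zero morphism from the first term to the third, for degree reasons. This remains true after applying the equivalence $\Lambda$.

We can therefore apply Theorem \ref{eisenstein} twice. After shrinking, we obtain triangles of perfect complexes over $T$,
$$F_{\le i}\to F\to F_{>i},\qquad F_{<i}\to F_{\le i}\to F_i,$$
such that
\begin{equation}\label{pieces}
\wh{F_{<i}}\simeq\Lambda\tau_{<i}Y,\qquad
\wh{F_i}\simeq\Lambda H^i(Y)[-i],\qquad
\wh{F_{>i}}\simeq\Lambda\tau_{>i}Y.
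\end{equation}
Apply Proposition \ref{low} to $F_i$ and $F_{>i}$, and Proposition \ref{high} to $F_{<i}$ and $F_i$. After shrinking again, for every $A$-module $L$ killed by a positive integer we have
\begin{equation}\label{vanishing}
\begin{aligned}
H^m_I(F_{<i}\otimes_AL)&=0&&\text{for }m\ge i,\\
H^m_I(F_i\otimes_AL)&=0&&\text{for }m\ne i,\\
H^m_I(F_{>i}\otimes_AL)&=0&&\text{for }m\le i.
\end{aligned}
\end{equation}
The two triangles then give isomorphisms, natural in $L$,
$$H^i_I(M\otimes_AL)\xleftarrow{\ \sim\ }H^i_I(F_{\le i}\otimes_AL)\xrightarrow{\ \sim\ }H^i_I(F_i\otimes_AL).$$

Let $A'=A/NA$. By the middle line of \eqref{vanishing}, the functor on the right is exact on $A'$-modules. It also commutes with direct sums. Taking a free presentation of $L$, we conclude that $H\otimes_{A'}L\to H^i_I(M\otimes_AL)$ is an isomorphism, and hence that $H$ is flat. Moreover $H\simeq\Gamma(F_i\otimes_AA')[i]$, so $H$ is cofinite. This proves (1).

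For (2), we work over $T\otimes_AA'=A'[x][[y]]$. By Proposition \ref{low}, the complex
$$\Kos(H)\simeq\Kos(F_i\otimes_AA')[i]$$
is quasi-isomorphic to a bounded complex of projective $A'$-modules with no terms in negative degrees. Let $L$ be an $A'$-module, and put $C=\RHom_{A'}(H,L)$. This complex is derived complete, because $H_{y_j}=0$ for all $j$. By self-duality of the Koszul complex,
$$\Kos(C)\simeq\RHom_{A'}(\Kos(H),L)[-n],$$
which lies in degrees $\le n$. By Lemma \ref{koszul}(2), $C$ lies in degrees $\le0$. Thus $\Ext^1_{A'}(H,L)=0$ for all $L$, and $H$ is projective.

It remains to prove the last sentence of the theorem. We may assume that the fraction field $K$ of $A$ has characteristic zero. It is enough to show that vanishing spreads out on $T/\mathfrak a$ whenever $\mathfrak a$ is the annihilator of a cohomology module of $F_{<i}$ or $F_i$. Indeed, Proposition \ref{high} then gives \eqref{vanishing} for all $L$, and the argument above applies with $A'=A$. If $d=0$, this is Lemma \ref{parameters}.

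In the graded case, let $\sigma$ be the automorphism of $\wh T=K[x][[y]]$ that multiplies a form of degree $m$ by $2^m$. It preserves $I$, and the grading of $M$ gives $\sigma^*\wh M\cong\wh M$. The functors $\Gamma$ and $\Lambda$ and the truncations commute with $\sigma^*$. So \eqref{pieces} shows that $\mathfrak a\wh T$ is stable under $\sigma$. Modulo terms of degree greater than any fixed bound, $\sigma$ is diagonalizable, and its eigenspaces are the graded pieces. Since ideals of $\wh T$ are closed, it follows that $\mathfrak a\wh T$ contains the homogeneous components of its elements, and is generated by them. Lemma \ref{parameters} applies again.
\end{proof}

\begin{Rmk}\label{last}
Fix a Noetherian domain $A$ of characteristic zero. The proof shows that Theorem \ref{algebraic}(1) holds over $A$ without assumptions (a)--(c) if and only if the following special case does: whenever $H^m_I(R)\otimes_AK=0$ for all $m\ge i$, these modules vanish after inverting one non-zero element of $A$. This condition is necessary because a free module of rank zero is zero. It is sufficient because it supplies the extra hypothesis of Proposition \ref{high}. So the only obstruction in characteristic zero is a failure of semicontinuity of cohomological dimension, which is a question about supports of the kind studied in \cite{HKM}.
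\end{Rmk}

\end{document}
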